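\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{exa}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title[A short proof of the regularity of geodesics]{A short proof of the regularity of geodesics in the space of convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abja and Dinew proved that the weak geodesic between two smooth strictly convex functions with zero boundary values is $C^{1,1}$ away from the corners of the space-time cylinder. We derive their theorem from a single inequality for second differences, whose proof is Taylor's formula with no case distinctions. The argument needs no strict convexity, and it bounds the Hessian by an explicit constant divided by the distance to the corners. We also give a short proof of their criterion for the existence of a smooth geodesic.
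\end{abstract}

\maketitle

\section*{Introduction}

The K\"ahler potentials on a compact K\"ahler manifold carry a Riemannian metric, introduced by Mabuchi \cite{Mab87}, whose geodesics solve a homogeneous complex Monge-Amp\`ere equation \cite{Sem92,Don99}. By the work of Chen \cite{Che00} and of Chu, Tosatti and Weinkove \cite{CTW17}, two potentials are always joined by a weak geodesic of class $C^{1,1}$. Rashkovskii \cite{Ras17} and Abja \cite{Abj19} studied the corresponding geodesics of plurisubharmonic functions on a domain; see \cite{DR26} for recent regularity results.

We are concerned with the real version of this problem, considered by Abja and Dinew \cite{AD21}. For a smoothly bounded strictly convex domain $U\Subset\R^n$ let
$$\mathcal S:=\{\varphi\in C^\infty(\overline U)\ |\ D^2\varphi>0\text{ on }\overline U,\ \varphi=0\text{ on }\partial U\}.$$
We write $Q:=U\times(0,1)$ for the space-time cylinder and $\Sigma:=\partial U\times\{0,1\}$ for its set of {\it corners}. The {\it weak geodesic} from $\varphi_0$ to $\varphi_1$ is the convex function $u\in C(\overline Q)$ which solves, in the sense of Alexandrov,
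\begin{equation}\label{MA}
\begin{cases}
\det(D^2_{x,t}u)=0&\text{in } Q;\\
u(\cdot,j)=\varphi_j&\text{on } \overline U,\ j=0,1;\\
u=0&\text{on }\partial U\times[0,1].
\end{cases}
\end{equation}

For the homogeneous equation in a smooth uniformly convex domain, $C^{1,1}$ regularity up to the boundary is due to Caffarelli, Nirenberg and Spruck \cite{CNS86}; see also \cite{DPF15}, and \cite{LW15} for strips. These results do not cover $Q$. The main theorem of \cite{AD21} (Theorem 0.1 there) states that for $\varphi_0,\varphi_1\in\mathcal S$ the function $u$ is nevertheless $C^{1,1}$ up to the boundary away from $\Sigma$, with a bound on $\overline Q\setminus W$ whenever $W$ is a neighborhood of $\Sigma$ and $\overline Q\setminus W$ is convex. Our purpose is to give a simpler proof. It yields the following statement, whose hypotheses hold for all $\varphi_0,\varphi_1\in\mathcal S$.

\begin{thm}\label{main}
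Let $U\subset\R^n$ be a bounded convex domain. Let $\varphi_0,\varphi_1\in C^{1,1}(\overline U)$ be convex, negative in $U$ and zero on $\partial U$, with $M$-Lipschitz gradients. Then the weak geodesic $u$ is locally $C^{1,1}$ on $\overline Q\setminus\Sigma$, and
\begin{equation}\label{hess}
0\le D^2u(z)\le\frac{6M(\diam Q)^3}{\dist(z,\Sigma)}\,Id\qquad\text{for almost every } z\in Q.
\end{equation}
For every neighborhood $W$ of $\Sigma$ one has
$$\|u\|_{C^{1,1}(\overline Q\setminus W)}\le C_W,$$
where $C_W$ depends only on $W$, $U$, $\varphi_0$ and $\varphi_1$.
\end{thm}

We know of two earlier proofs of the Abja--Dinew theorem. The one in \cite{AD21} adapts \cite{CNS86}. It shows that each supporting plane touches the graph of $u$ along a segment, and classifies the possible positions of the end points. Depending on the case, one end point is chosen as the vertex of a cone of rays, and plane trigonometry gives a quadratic bound on a ball of uncontrolled radius. Two further lemmas of \cite{CNS86} turn this into a $C^{1,1}$ bound. The second proof \cite[Section 4]{AD24} also covers $C^{1,\alpha}$ data. It follows the same plan and controls the radius, at the price of an additional case.

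We start instead from the classical formula for $u(x,t)$ as a minimum over pairs of end points. A standard way to bound the second differences of such a minimum is to translate all points of an optimal convex combination by the same vector; see \cite{GR90,KK01} for arguments of this kind for convex envelopes. Here this fails, since an end point may lie on $\partial U$ and be pushed out of $\overline U$. The remedy, which is the one new idea of this note, is to {\it move each end point in proportion to its distance from $\partial U$}. Both points then stay in $\overline U$, wherever they are, and the first order terms cancel in the symmetric difference. Thus there is nothing to classify. Moreover the admissible step size is locally uniform, so \eqref{hess} follows by letting the step tend to zero.

The same formula leads quickly to the other main result of \cite{AD21} (Theorem 0.3 there), which is the equivalence of (i) and (ii) below.

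\begin{thm}\label{smooth}
Let $u$ be the weak geodesic joining $\varphi_0,\varphi_1\in\mathcal S$. The following are equivalent:
\begin{enumerate}
\item[(i)] $D\varphi_0(U)=D\varphi_1(U)$;
\item[(ii)] $u\in C^\infty(\overline Q)$ and $u(\cdot,t)\in\mathcal S$ for all $t\in[0,1]$;
\item[(iii)] $u\in C^1(\overline Q)$.
\end{enumerate}
\end{thm}

The proof that (i) implies (ii) is the Legendre transform argument familiar from toric geometry \cite{Gua99}; compare \cite{LW15} and \cite[Section 3]{AD24}. We do not discuss toric plurisubharmonic geodesics, for which we refer to \cite{AD21,AD24,AD26}.

Section 1 contains the formula for $u$, and Section 2 the proof of Theorem \ref{main}. In Section 3 we check on an example from \cite{AD21} that the rate in \eqref{hess} is sharp. Theorem \ref{smooth} is proved in Section 4.

\section{Preliminaries}

In this section and the next, $U,\varphi_0,\varphi_1$ are as in Theorem \ref{main}.

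A convex function on $Q$ solves $\det(D^2u)=0$ in the sense of Alexandrov if the slopes of its supporting affine functions at points of $Q$ form a Lebesgue null set. We use two textbook facts \cite[Chapter 1]{Gut01}, and only to identify the solution. First, two convex solutions in $C(\overline Q)$ with the same boundary values coincide. Second, for any convex function on $Q$, the slopes of those supporting affine functions which touch it at more than one point of $Q$ form a null set.

The next lemma is classical. It is the description of the solution as a convex hull \cite{RT77}. Its right hand side is known as the infimal convolution, or Minkowski combination, of $\varphi_0$ and $\varphi_1$ (see \cite[Section 2.3]{Sal11}), and its Legendre dual form appears in \cite[Section 1]{AD24}. We include a proof to keep the note self-contained.

\begin{lem}\label{formula}
Problem \eqref{MA} has exactly one convex solution $u\in C(\overline Q)$. It is negative in $Q$ and is given by
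\begin{equation}\label{min}
u(x,t)=\min\big\{(1-t)\varphi_0(\xi_0)+t\varphi_1(\xi_1)\ \big|\ \xi_0,\xi_1\in\overline U,\ (1-t)\xi_0+t\xi_1=x\big\}.
\end{equation}
\end{lem}

\begin{proof}
Define $u$ by \eqref{min}. Then $u(x,t)=\min\{y\ |\ (x,t,y)\in K\}$, where $K$ is the convex hull of the two compact convex sets $\{(\xi,j,y)\ |\ \xi\in\overline U,\ \varphi_j(\xi)\le y\le0\}$, $j=0,1$. As $K$ is compact and convex, $u$ is lower semicontinuous and convex. Next,
\begin{equation}\label{barriers}
\varphi_0(x)+\varphi_1(x)\le u(x,t)\le(1-t)\varphi_0(x)+t\varphi_1(x).
\end{equation}
The first inequality holds because $\varphi_0+\varphi_1$ is a convex minorant of both $\varphi_j$. For the second take $\xi_0=\xi_1=x$. Hence $u<0$ in $Q$ and $u=0$ on $\partial U\times[0,1]$, while $u(\cdot,j)=\varphi_j$ by definition. The upper bound in \eqref{barriers} is therefore an equality on $\partial Q$, so $u$ is also upper semicontinuous at the points of $\partial Q$. Thus $u\in C(\overline Q)$.

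Let $(\xi_0,\xi_1)$ be a minimizing pair for $(x,t)\in Q$. On the segment from $(\xi_0,0)$ to $(\xi_1,1)$ the convex function $u$ meets its chord at the interior point $(x,t)$, so it is affine there. Any supporting affine function at $(x,t)$ then touches $u$ along the whole segment. By the two facts above, $u$ solves \eqref{MA} and is the only solution.
\end{proof}

\section{$C^{1,1}$ regularity}

Put
$$\Lambda:=\diam Q,\qquad L:=\max_{j}\max_{\overline U}|D\varphi_j|,\qquad d(z):=\dist(z,\Sigma).$$
Theorem \ref{main} rests on the following inequality.

\begin{prop}\label{key}
If $z=(x,t)\in Q$ and $v\in\R^{n+1}$ satisfies
$$|v|\le r(z):=\frac12\min\Big\{t,\ 1-t,\ \frac{|u(z)|}{L\Lambda}\Big\},$$
then $z\pm v\in\overline Q$ and
\begin{equation}\label{diff}
0\le u(z+v)+u(z-v)-2u(z)\le\frac{6M\Lambda^3}{d(z)}\,|v|^2.
\end{equation}
\end{prop}

\begin{proof}
Let $(\xi_0,\xi_1)$ attain the minimum in \eqref{min}. Set $t_0:=1-t$, $t_1:=t$ and
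$$d_j:=\dist(\xi_j,\partial U)=d(\xi_j,j),\qquad m:=t_0d_0+t_1d_1.$$
Since $|\varphi_j(\xi_j)|\le Ld_j$, we have $m\ge|u(z)|/L>0$. So we can define the weights
$$a_j:=d_j/m,\qquad\text{which satisfy}\qquad t_0a_0+t_1a_1=1.$$
The function $d$ is $1$-Lipschitz, so $d(z)\le d_0+t_1\Lambda$ and $d(z)\le d_1+t_0\Lambda$. Averaging gives $d(z)\le m+2t_0t_1\Lambda$. As $a_jm=d_j\le\Lambda$ and $a_jt_j\le1$, we obtain
\begin{equation}\label{weights}
a_j\,d(z)\le3\Lambda,\qquad j=0,1.
\end{equation}

Write $v=(h,\tau)$ and $k:=h-\tau(\xi_1-\xi_0)$. By the Cauchy--Schwarz inequality $|k|\le\Lambda|v|\le m/2$. Define
$$t_0^\pm:=t_0\mp\tau,\qquad t_1^\pm:=t_1\pm\tau,\qquad \xi_j^\pm:=\xi_j\pm\frac{t_j}{t_j^\pm}\,a_jk.$$
We have $t_j^\pm\ge t_j/2$. Hence $|\xi_j^\pm-\xi_j|\le2a_j|k|\le d_j$, and so $\xi_j^\pm\in\overline U$. Moreover
$$t_0^\pm\xi_0^\pm+t_1^\pm\xi_1^\pm=x\pm\tau(\xi_1-\xi_0)\pm k=x\pm h.$$
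Thus $z\pm v\in\overline Q$, and $(\xi_0^\pm,\xi_1^\pm)$ competes in \eqref{min} at the point $z\pm v$. By Taylor's formula, and $t_j^\pm\ge t_j/2$ again,
$$u(z\pm v)\le\sum_{j=0}^1t_j^\pm\varphi_j(\xi_j^\pm)\le\sum_{j=0}^1\Big(t_j^\pm\varphi_j(\xi_j)\pm t_ja_j\,D\varphi_j(\xi_j)\cdot k+Mt_ja_j^2|k|^2\Big).$$
Add the inequalities for the two signs. The gradient terms cancel and $t_j^++t_j^-=2t_j$, so
$$u(z+v)+u(z-v)-2u(z)\le2M|k|^2(t_0a_0^2+t_1a_1^2)\le2M\Lambda^2|v|^2\max(a_0,a_1).$$
Together with \eqref{weights} this is the upper bound in \eqref{diff}. The lower bound is the convexity of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a unit vector $e$ and a function $0\le\chi\in C_0^\infty(Q)$. As $r$ is positive and continuous in $Q$, for all small $s>0$ inequality \eqref{diff} holds with $v=se$ on the whole support of $\chi$. Multiply it by $\chi/s^2$, integrate, move the difference quotient onto $\chi$ and let $s\to0$. We get
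$$0\le\int_Qu\,\partial_e^2\chi\le6M\Lambda^3\int_Q\frac{\chi}{d}.$$
So the distributional Hessian of $u$ is a matrix of locally bounded functions and satisfies \eqref{hess}.

Let $B$ be an open ball whose closure misses $\Sigma$. On the convex open set $B\cap Q$ the Hessian of $u$ is bounded. Hence $Du$ is Lipschitz there and extends to a Lipschitz map on the closure. This shows that $u$ is locally $C^{1,1}$ on $\overline Q\setminus\Sigma$. The set $\overline Q\setminus W$ lies in a compact subset of $\overline Q\setminus\Sigma$, so $\|u\|_{C^{1,1}(\overline Q\setminus W)}$ is finite, and it is determined by $W,U,\varphi_0,\varphi_1$.
\end{proof}

\begin{rem}
The constant $C_W$ can be made explicit: if $d\ge\delta$ on $\overline Q\setminus W$, where $0<\delta\le1$, then one can take $C_W=C(\Lambda)M/\delta$. Indeed, $L\le M\Lambda$ because $D\varphi_j$ vanishes somewhere in $U$. By \eqref{barriers} and convexity, $|u|\le2L\Lambda$ and $|D_xu|\le|u|/\dist(x,\partial U)\le2L$. Since $u$ is affine between $(\xi_0,0)$ and $(\xi_1,1)$,
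$$|\partial_tu|=|\varphi_1(\xi_1)-\varphi_0(\xi_0)-D_xu\cdot(\xi_1-\xi_0)|\le3L\Lambda.$$
These bounds control the difference quotients of $Du$ for points of $\overline Q\setminus W$ more than $\delta$ apart. For closer points the connecting segment stays in $\{d\ge\delta/2\}$ and \eqref{hess} applies.
\end{rem}

\section{An example}

The following example is taken from \cite[Section 3]{AD21}. We verify it by means of \eqref{min}.

\begin{exa}
Let $U=(-1,1)$, $\varphi_0(x)=2(x^2-1)$ and $\varphi_1(x)=x^2-1$. Then $\partial_x^2u\ge4/d$ in the triangle $\{\frac12<t<1,\ \frac{1+t}2<x<1\}$, which has the corner $(1,1)$ as a vertex.
\end{exa}

Fix $(x,t)$ in the triangle. After eliminating $\xi_0$, the quantity minimized in \eqref{min} is a convex function of $\xi_1$ with derivative $t(2\xi_1-4\xi_0)$. For $\xi_1=1$ we have $\xi_0=\frac{x-t}{1-t}\in(\frac12,1)$, so the derivative is negative and this pair is the minimizing one. Therefore
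$$u(x,t)=(1-t)\,\varphi_0\Big(\frac{x-t}{1-t}\Big),\qquad \partial_x^2u=\frac4{1-t}\ge\frac4{d(x,t)}.$$
So the growth rate in \eqref{hess} cannot be improved.

\section{Smooth geodesics}

Let now $\varphi_0,\varphi_1\in\mathcal S$ and $P_j:=D\varphi_j(U)$. Extend $\varphi_j$ smoothly, with positive Hessian, to a convex open neighborhood of $\overline U$. There $D\varphi_j$ is strictly monotone and is a diffeomorphism onto its image. In particular $P_j$ is the interior of $\overline{P_j}=D\varphi_j(\overline U)$.

For $p\in\R^n$ let $g_j(p)$ be the unique minimum point of $\varphi_j(\xi)-p\cdot\xi$ on $\overline U$. On $\overline{P_j}$ the map $g_j$ is the inverse of $D\varphi_j$, so it is smooth and strictly monotone there, with positive definite derivative. Put
$$x_t(p):=(1-t)g_0(p)+tg_1(p).$$
If we subtract $p\cdot x=(1-t)p\cdot\xi_0+tp\cdot\xi_1$ from both sides of \eqref{min} and minimize over $x$, then $\xi_0$ and $\xi_1$ vary independently. Consequently $x_t(p)$ minimizes $u(x,t)-p\cdot x$ over $\overline U$, and
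\begin{equation}\label{value}
u(x_t(p),t)=(1-t)\varphi_0(g_0(p))+t\varphi_1(g_1(p)).
\end{equation}
As $u(\cdot,t)$ is differentiable in $U$ by Theorem \ref{main}, we also have
\begin{equation}\label{slope}
D_xu(x_t(p),t)=p\qquad\text{whenever } x_t(p)\in U.
\end{equation}

\begin{proof}[Proof of Theorem \ref{smooth}]
Clearly (ii) implies (iii).

Assume (iii) and let $p\in P_0$. Then $g_0(p)\in U$, so $x_t(p)\in U$ for $t<1$. Letting $t\to1$ in \eqref{slope} gives $p=D\varphi_1(g_1(p))\in\overline{P_1}$. Thus $\overline{P_0}\subset\overline{P_1}$, and by symmetry the two sets are equal. Taking interiors we get (i).

Assume (i), write $P:=P_0=P_1$ and consider the smooth map
$$\Phi:\overline P\times[0,1]\longrightarrow\overline Q,\qquad\Phi(p,t):=(x_t(p),t).$$
It is injective because the $g_j$ are strictly monotone. Its differential is invertible because $G:=(1-t)Dg_0+tDg_1$ is positive definite.

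We check that $\Phi$ is onto. If $p\in\partial P$, then $g_0(p)$ and $g_1(p)$ lie on $\partial U$, where both $\varphi_j$ vanish. Their minimality gives $p\cdot g_0(p)=p\cdot g_1(p)$, and then uniqueness of the minimum point gives $g_0(p)=g_1(p)$. So $x_t(p)\in\partial U$, and $\Phi$ maps the boundary of $P\times(0,1)$ into $\partial Q$. The set $\Phi(P\times(0,1))$ is therefore both open and closed in $Q$, hence equal to $Q$. By compactness $\Phi$ is onto $\overline Q$.

It follows that $\Phi$ is a diffeomorphism up to the boundary, and \eqref{value} shows that $u\in C^\infty(\overline Q)$. Differentiating \eqref{slope} in $p$ yields $(D_x^2u)\circ\Phi=G^{-1}>0$, first for $p\in P$ and then, by continuity, for $p\in\overline P$. This proves (ii).
\end{proof}

\end{document}
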